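# A rotation proof of the outer bound for the dirty multiple-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Liang, Shamai and Poor proved an outer bound for the Gaussian multiple-access channel with state known at one encoder. Their proof uses Talagrand's transportation inequality, the Wasserstein continuity of entropy, and Costa's entropy power inequality. We give a short proof of a stronger bound from the chain rule, data processing, Fano's inequality and the Gaussian maximum-entropy bound. The new step turns nearly Gaussian noise into Gaussian noise by finitely many small rotations. The resulting error term is linear in the gap to capacity, where the original has a square root.

## 1. Introduction

### The theorem

The channel has block output
$$Y=X_1+X_2+S+Z\in\mathbb R^n .$$
The state $S\sim N(0,QI_n)$, the noise $Z\sim N(0,I_n)$ and the uniform messages $M_1,M_2$ are independent. The inputs $X_1=X_1(M_1,S)$ and $X_2=X_2(M_2)$ satisfy $\mathbb E\|X_i\|^2\le nP_i$, with $P_2>0$.

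The capacity region $\mathcal C$ is the closure of the set of nonnegative pairs $(R_1,R_2)$ for which there are codes with at least these rates and vanishing average error. Put $C_{\rm helper}=\max\{R_2:(0,R_2)\in\mathcal C\}$.

Logarithms are natural. Write
$$s=1+P_2,\qquad \kappa=P_2/s,\qquad C_2=\tfrac12\log s,\qquad \sigma=\sqrt{P_1}+\sqrt Q .$$
For $\rho\in[-1,1]$ let $a=(\sqrt Q+\rho\sqrt{P_1})^2$ and $b=(1-\rho^2)P_1$, so that $a+b=P_1+Q+2\rho\sqrt{P_1Q}$. Define
$$F_\delta(\rho)=\frac12\log\frac{(s+a+b)(\delta+b)}{s(\delta+a+b)},\qquad f(\delta)=\max_{-1\le\rho\le0}F_\delta(\rho).$$
As in [1], values at $\delta=0$ are limits as $\delta\downarrow0$.

**Theorem A** (Yang, Liang, Shamai and Poor [1, Theorem 1]). *Let $(R_1,R_2)\in\mathcal C$ and $\varepsilon=C_2-R_2$. Then $R_2\le C_{\rm helper}$ and*
$$R_1\le\min_{0\le\delta\le1}\left\{f(\delta)+\frac12\log\Big(1+\frac{1+P_2-\delta}{P_2\delta}\,g\Big)\right\},\tag{1}$$
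*where $g=e^{2c_1\sqrt\varepsilon+2\varepsilon}-1$ and $c_1=\sqrt{2/s}\,\big(3\sqrt{s+\sigma^2}+4\sigma\big)$.*

### Previous proofs

The central difficulty is to replace the nearly Gaussian vector $X_2+Z$ by a Gaussian one inside a mutual information. The same difficulty arises in Costa's "missing corner point" problem for the interference channel [2], which Polyanskiy and Wu [3] solved by optimal transport.

The proof in [1] follows [3]. It uses Talagrand's inequality, a gradient estimate for smoothed densities, the Wasserstein continuity of entropy, and Costa's entropy power inequality. It then single-letterizes, applies a worst-case noise theorem for dependent noise, and examines KKT conditions. I know of no other proof of Theorem A.

For the interference channel there are other routes through the central difficulty.

- Bustin, Poor and Shamai [4] use an incremental I-MMSE analysis.
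- Rioul [5] gives the most elementary argument I know. He constructs the Knothe transport map, applies Stein's lemma to it, estimates a ratio of densities, and quotes a consequence of the I-MMSE formula. He assumes that the interference is bounded in norm, which $X_1+S$ need not be.
- Gohari and Nair [6] use auxiliary receivers and single-letterization. They obtain a bound with finite slope at the corner.

### What is new

For $\varepsilon\ge0$ and $0<\delta\le1$ put
$$\mu=\min\Big\{1,\frac{72\varepsilon}{\kappa^2}\Big\},\qquad \Delta(\varepsilon,\delta)=\varepsilon+\frac12\log\Big(1+\frac{1-\delta}{\delta}\,\mu\Big).$$

**Theorem B.** *Let $(R_1,R_2)\in\mathcal C$ and $\varepsilon=C_2-R_2$. Then $\varepsilon\ge0$, and for every $0<\delta\le1$,*
$$R_1\le f(\delta)+\Delta(\varepsilon,\delta).\tag{2}$$
*The right side is at most the expression in braces in (1). In particular, Theorem A holds.*

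Sections 2 and 3 contain the whole proof. It uses no transport map, density estimate, entropy power inequality, I-MMSE formula or single-letterization. Apart from Fano's inequality and the basic rules for entropy and mutual information, it needs only the maximum-entropy bound
$$h(U)\le\frac n2\log\Big(\frac{2\pi e}{n}\,\mathbb E\|U\|^2\Big).$$

The new idea is Lemma 1. Its quarter-circle path is the one in the Maurey–Pisier proof of Gaussian concentration [7]. The plan of showing that mutual information is nearly flat in the signal-to-noise ratio, and then extrapolating, comes from [2, 3]. The auxiliary output $Y_\delta$ below comes from [1].

Section 4 gives two further results that are not needed for Theorem A. The proof extends to degraded message sets, and (2) has the exact order near the top corner of $\mathcal C$.

## 2. Two lemmas

All random vectors lie in $\mathbb R^n$ and have finite second moments. Throughout, $G\sim N(0,sI_n)$ and $Z'\sim N(0,I_n)$ are independent of each other and of everything else.

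**Lemma 1 (rotation).** *Let $V,W$ be independent, with $\mathbb E\|W\|^2\le ns$ and $D=h(G)-h(W)<\infty$. Let $K\ge2$ be an integer, $\theta=\pi/(2K)$ and $c=\cos\theta$. Then*
$$I(V;V+W)\le I(V;V+c^KG)+KD .$$

*Proof.* For $0\le j\le K$ put
$$A_j=W\cos j\theta+G\sin j\theta,\qquad B_j=-W\sin j\theta+G\cos j\theta,\qquad U_j=V+c^jA_j .$$
Both $A_j$ and $B_j$ have second moment at most $ns$, and hence entropy at most $h(G)$. Rotation preserves joint entropy, so
$$I(A_j;B_j)=h(A_j)+h(B_j)-h(W)-h(G)\le D .$$

Since $A_{j-1}=cA_j-B_j\sin\theta$, we have $U_{j-1}=U_j-c^{j-1}B_j\sin\theta$. Therefore
$$I(V;U_{j-1})\le I(V;U_j,B_j)=I(V;U_j)+I(V;B_j\mid U_j).$$
Because $V$ is independent of $(A_j,B_j)$, the last term is at most
$$I(V,U_j;B_j)=I(V,A_j;B_j)=I(A_j;B_j)\le D .$$
Sum over $j=1,\dots,K$, noting that $U_0=V+W$ and $U_K=V+c^KG$. ∎

The steps turn $W$ all the way into $G$, yet the noise hardly shrinks. Indeed, by Bernoulli's inequality,
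$$c^{2K}=(1-\sin^2\theta)^K\ge1-K\theta^2=1-\frac{\pi^2}{4K}.\tag{3}$$

For $V$ independent of $Z$ and $\gamma>0$, define
$$J(\gamma)=\tfrac1n I(V;\sqrt\gamma\,V+Z).$$
The next lemma says that once $J$ is nearly flat, it stays nearly flat. The concavity of $J$ is well known [8], and we include a direct proof.

**Lemma 2 (extrapolation).** *Suppose that $J(1)-J(\gamma_0)\le\lambda(1-\gamma_0)/2$ for some $0<\gamma_0<1$ and $\lambda\ge0$. Then for all $k\ge0$,*
$$J(1+k)-J(1)\le\tfrac12\log\big(1+k\min\{1,3\lambda\}\big).$$

*Proof.* By data processing, $J$ is nondecreasing. Adding independent noise cannot lower entropy, so
$$J(\gamma)-\tfrac12\log\gamma=\tfrac1n\big[h(V+Z/\sqrt\gamma)-h(Z)\big]\quad\text{is nonincreasing.}\tag{4}$$
These two facts make $J$ continuous.

A rotation takes the pair $(\sqrt\gamma V+Z,\ \sqrt tV+Z')$ to $\sqrt{\gamma+t}\,V$ plus standard Gaussian noise, together with an independent noise vector. The chain rule thus gives
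$$n\big[J(\gamma+t)-J(\gamma)\big]=h\big(\sqrt tV+Z'\mid\sqrt\gamma V+Z\big)-h(Z').$$
By data processing this is nonincreasing in $\gamma$. So $J$ is midpoint concave, and hence concave.

Let $\Phi(k)=e^{2J(1+k)-2J(1)}$. By (4), $\Phi(k)/(1+k)$ is nonincreasing, so $\Phi(k)\le1+k$. By concavity and the hypothesis, $\Phi(k)\le e^{\lambda k}$. If $\lambda k\le1$, this is at most $1+3\lambda k$. If $\lambda k>1$, then
$$\Phi(k)\le\Phi(1/\lambda)\,\frac{1+k}{1+1/\lambda}\le e\lambda k\le 1+3\lambda k.\qquad∎$$

## 3. Proof of Theorems A and B

Fix a code and $0<\delta\le1$. Put
$$V=X_1+S,\qquad W=X_2+Z,\qquad Y_\delta=V+\sqrt\delta Z,\qquad k=\frac{1-\delta}\delta .$$
Then $V$ and $W$ are independent, and $Y=V+W$. Let
$$\varepsilon_n=C_2-\tfrac1nI(X_2;Y),\qquad D=h(G)-h(W).$$
Since $D=nC_2-I(X_2;W)$, maximum entropy and data processing give $0\le D\le n\varepsilon_n$.

### Step 1. Reducing the noise reveals little more about $V$

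We have $I(X_2;Y)=h(Y)-h(V+Z)$ and $I(V;Y)=h(Y)-h(W)$. Hence
$$nJ(1)=h(Y)-h(G)+n\varepsilon_n=I(V;Y)+n\varepsilon_n-D.\tag{5}$$
Apply Lemma 1 with $K=\lceil5/\kappa\rceil\le6/\kappa$, and put $\gamma_0=1/(sc^{2K})$. It gives $I(V;Y)\le nJ(\gamma_0)+KD$, so
$$J(1)-J(\gamma_0)\le\varepsilon_n+(K-1)D/n\le6\varepsilon_n/\kappa .$$
By (3) and $\pi^2<10$, we have $c^{2K}\ge1-\kappa/2$. Since $1/s=1-\kappa\le(1-\kappa/2)^2$, it follows that $\gamma_0\le1-\kappa/2$.

Thus Lemma 2 applies with $\lambda=24\varepsilon_n/\kappa^2$. Together with the first equality in (5), it gives
$$I(V;Y_\delta)=nJ(1+k)\le h(Y)-h(G)+n\Delta(\varepsilon_n,\delta).\tag{6}$$

### Step 2. Second moments

Let $v=\mathbb E\|V\|^2/n$. We claim that
$$\tfrac12\log(1+v/s)-\tfrac1nI(S;Y_\delta)\le f(\delta).\tag{7}$$

Define $\rho\in[-1,1]$ by $\mathbb E\langle X_1,S\rangle=n\rho\sqrt{P_1Q}$, taking $\rho=0$ if $P_1Q=0$. Then $(\mathbb E\langle S,V\rangle)^2=n^2Qa$. Cauchy–Schwarz and the power constraint give $a\le v\le a+b$.

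For the best scalar $t$ we have $\mathbb E\|S-tY_\delta\|^2=nQ\big(1-\frac a{v+\delta}\big)$. Since $h(S\mid Y_\delta)\le h(S-tY_\delta)$, maximum entropy gives
$$\tfrac1nI(S;Y_\delta)\ge-\tfrac12\log\Big(1-\frac a{v+\delta}\Big).$$
(If $Q=0$, both sides are zero.) So the left side of (7) is at most
$$\frac12\log\Big[\Big(1+\frac vs\Big)\Big(1-\frac a{v+\delta}\Big)\Big].$$
This increases with $v$ and equals $F_\delta(\rho)$ at $v=a+b$.

Replacing $\rho$ by $-|\rho|$ preserves $b$ and does not increase $a$. Since $\delta\le s$, it does not decrease $F_\delta$. This proves (7).

### Step 3. The rate bound

The channel from $M_1$ to $Y$ can be simulated by adding the independent vector $X_2+\sqrt{1-\delta}\,Z'$ to $Y_\delta$. Also, $M_1$ and $S$ are independent. Therefore
$$I(M_1;Y)\le I(M_1;Y_\delta)\le I(M_1,S;Y_\delta)-I(S;Y_\delta)\le I(V;Y_\delta)-I(S;Y_\delta).$$
Independence of $V$ and $W$ gives $\mathbb E\|Y-\mathbb EY\|^2\le n(s+v)$, so $h(Y)-h(G)\le\frac n2\log(1+v/s)$. By (6) and (7),
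$$\tfrac1nI(M_1;Y)\le f(\delta)+\Delta(\varepsilon_n,\delta).$$

Along a sequence of codes achieving $(R_1,R_2)$, Fano's inequality gives $R_1\le\frac1nI(M_1;Y)+o(1)$ and $0\le\varepsilon_n\le\varepsilon+o(1)$. The function $\Delta$ is continuous and increasing in its first argument. So (2) holds for achievable pairs and on their closure.

### Step 4. Comparison with (1)

Since $\mu\le1$ and $c_1\ge3\sqrt2$,
$$\kappa\mu\le\kappa\sqrt\mu\le6\sqrt{2\varepsilon}\le2c_1\sqrt\varepsilon .$$
With $\Gamma=e^{2\varepsilon}\ge1$, it follows that
$$1+g\ge\Gamma(1+\kappa\mu).\tag{8}$$
In particular, $1+g\ge\Gamma$ and $g\ge\Gamma\kappa\mu$. Hence
$$1+\frac{1+P_2-\delta}{P_2\delta}\,g=1+g+\frac{kg}\kappa\ge\Gamma(1+k\mu).\tag{9}$$
The right side is $e^{2\Delta(\varepsilon,\delta)}$. So (2) implies the bound in (1) for each $\delta>0$, and therefore also in the limit $\delta\downarrow0$.

Finally, $(R_1,R_2)\in\mathcal C$ implies $(0,R_2)\in\mathcal C$, so $R_2\le C_{\rm helper}$. This proves both theorems. ∎

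## 4. Further consequences

Taking $\delta=1$ in (2) gives $R_1+R_2\le C_2+f(1)$, the converse for the sum capacity in [1]. Taking $\varepsilon=0$ and $\delta\downarrow0$ gives $R_1\le f(0)$, the converse for the top corner point.

Step 1 holds for any $V$ independent of $(X_2,Z)$. For the Z-interference channel with outputs $X_1+Z'$ and $\alpha X_1+X_2+Z$, where $0<\alpha\le1$, take $V=\alpha X_1$ and $\delta=\alpha^2$. Then (6) and Fano's inequality give
$$R_1\le\tfrac12\log(1+\alpha^2P_1/s)+\Delta(\varepsilon,\alpha^2).$$
This recovers Costa's corner point [3], with a finite slope as in [6].

### 4.1 Degraded message sets

**Proposition C.** *If $X_2$ may depend on both messages, every pair in the capacity region satisfies, for $0<\delta\le1$,*
$$R_1\le f(\delta)+\Delta(\varepsilon,\delta)+\tfrac12\log\big(1+2\sigma\sqrt{2\varepsilon/s}\big).$$
*Consequently, (1) holds unchanged for this model.*

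The corresponding bound in [1, Theorem 7] has a larger constant than $c_1$ and an additional nonnegative term.

*Proof.* Now $V$ and $X_2$ are independent given $M_1$. Condition every entropy and mutual information in Lemmas 1 and 2 and Step 1 on $M_1$. In particular,
$$\varepsilon_n=C_2-\tfrac1nI(X_2;Y\mid M_1),\qquad D=h(G)-h(W\mid M_1).$$
The power constraint entered those arguments only to bound $h(W)$, $h(A_j)$ and $h(B_j)$ by $h(G)$. Conditioning preserves these bounds, and every other step holds verbatim. Thus $0\le D\le n\varepsilon_n$, and (6) gives
$$I(S;Y_\delta)\le I(S;Y_\delta\mid M_1)\le I(V;Y_\delta\mid M_1)\le h(Y\mid M_1)-h(G)+n\Delta(\varepsilon_n,\delta).$$
Consequently,
$$I(M_1;Y)\le h(Y)-h(G)-I(S;Y_\delta)+n\Delta(\varepsilon_n,\delta).\tag{10}$$

To bound $h(Y)$, let $\overline W=\mathbb E[W\mid M_1]$ and $q=\mathbb E\|\overline W\|^2/n$. Maximum entropy applied to $W-\overline W$ gives
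$$\varepsilon_n\ge D/n\ge-\tfrac12\log(1-q/s)\ge q/(2s).$$
Hence $\mathbb E\langle V,W\rangle=\mathbb E\langle V,\overline W\rangle\le n\sqrt{2sv\varepsilon_n}$. Since $v\le\sigma^2$,
$$\tfrac1n\mathbb E\|Y\|^2\le(s+v)\big(1+2\sigma\sqrt{2\varepsilon_n/s}\big).$$
Apply maximum entropy and (7) in (10). Fano's inequality then gives the first claim.

For the second claim, note that $2c_1\sqrt\varepsilon\ge6\sqrt{2\varepsilon}+8\sigma\sqrt{2\varepsilon/s}$. So (8), and with it (9), also holds for $\Gamma=e^{2\varepsilon}(1+2\sigma\sqrt{2\varepsilon/s})$. ∎

### 4.2 The exact order at the top corner

Return to the original model, and let $R_1^*(\varepsilon)=\max\{R_1:(R_1,C_2-\varepsilon)\in\mathcal C\}$. Balancing $\delta$ against $\sqrt\varepsilon/\delta$ in (1) bounds $R_1^*(\varepsilon)-f(0)$ by $O(\varepsilon^{1/4})$. Theorem B gives the correct exponent.

**Proposition D.** *If $P_1,Q>0$ and $f(0)>0$, then $R_1^*(\varepsilon)-f(0)=\Theta(\sqrt\varepsilon)$ as $\varepsilon\downarrow0$.*

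*Proof of the upper bound.* With $u=a+b>0$, direct subtraction gives
$$0\le e^{2F_\delta(\rho)}-e^{2F_0(\rho)}\le\delta\,(1+u/s)\,a/u^2 .$$
If $P_1\ne Q$, then $u\ge(\sqrt{P_1}-\sqrt Q)^2>0$. If $P_1=Q$, then $a/u^2=1/(4Q)$ for $\rho>-1$, and $F_\delta(-1)=0$ for all $\delta$. So the difference is $O(\delta)$ uniformly in $\rho$.

It follows that $e^{2F_0}$ is continuous, that $f(0)=\max_{[-1,0]}F_0$, and that $f(\delta)=f(0)+O(\delta)$. Now take $\delta=\sqrt\varepsilon$ in (2), and use $\Delta(\varepsilon,\sqrt\varepsilon)\le\varepsilon+36\sqrt\varepsilon/\kappa^2$.

*Proof of the lower bound.* Let $\rho$ maximize $F_0$ on $[-1,0]$. Then $b>0$, since $b=0$ forces $F_0(\rho)\le0$. Also $a>0$. Otherwise $\rho<0$, and a small increase in $\rho$ would raise $b$ to first order and $a$ only to second order, which would increase $F_0$.

Take independent scalars $S\sim N(0,Q)$, $X_0\sim N(0,b)$, $X_2\sim N(0,P_2)$ and $Z\sim N(0,1)$. Put
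$$X_1=X_0+\rho\sqrt{P_1/Q}\,S,\qquad \tilde S=\big(1+\rho\sqrt{P_1/Q}\big)S,\qquad U=X_0+(1-t)\tilde S .$$
The generalized dirty-paper inner bound of Kotagiri and Laneman [9] shows that
$$\big(I(U;Y)-I(U;S),\ I(X_2;Y\mid U)\big)\in\mathcal C$$
whenever the first coordinate is positive.

Here $\tilde S$ has variance $a$, and $Y=U+t\tilde S+X_2+Z$. Thus
$$I(X_2;Y\mid U)\ge\frac12\log\Big(1+\frac{P_2}{1+at^2}\Big)\ge C_2-\frac{at^2}2 .$$
The first coordinate equals $h(U\mid S)-h(U\mid Y)$, which is
$$\frac12\log\frac{b(s+a+b)}{abt^2+s\big(b+(1-t)^2a\big)}=f(0)+\frac{a}{a+b}\,t+O(t^2).$$
Taking $t=\sqrt{2\varepsilon/a}$ finishes the proof. ∎

## References

1. W. Yang, Y. Liang, S. Shamai (Shitz) and H. V. Poor, *State-dependent Gaussian multiple access channels: new outer bounds and capacity results*, arXiv:1705.01640.
2. M. H. M. Costa, *On the Gaussian interference channel*, IEEE Trans. Inf. Theory 31 (1985), 607–615.
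3. Y. Polyanskiy and Y. Wu, *Wasserstein continuity of entropy and outer bounds for interference channels*, IEEE Trans. Inf. Theory 62 (2016), 3992–4002.
4. R. Bustin, H. V. Poor and S. Shamai, *Optimal point-to-point codes in interference channels: an incremental I-MMSE approach*, arXiv:1510.08213.
5. O. Rioul, *At every corner: determining corner points of two-user Gaussian interference channels*, arXiv:1607.02699.
6. A. Gohari and C. Nair, *Outer bounds for multiuser settings: the auxiliary receiver approach*, IEEE Trans. Inf. Theory 68 (2022).
7. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986.
8. D. Guo, S. Shamai and S. Verdú, *Mutual information and minimum mean-square error in Gaussian channels*, IEEE Trans. Inf. Theory 51 (2005), 1261–1282.
9. S. P. Kotagiri and J. N. Laneman, *Multiaccess channels with state known to some encoders and independent messages*, EURASIP J. Wireless Commun. Netw. (2008).
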